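# Call-by-Silly Beyond Closed Terms, or the Exact Price of Silliness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accattoli and Lancelot's call-by-silly calculus duplicates as call-by-name and erases as call-by-value. Their main theorem rests on the fact that call-by-silly and call-by-value terminate on the same closed $\lambda$-terms under weak evaluation. We remove both restrictions and quantify the equivalence. First, we prove their conjecture that silly multi types characterize Open Call-by-Value termination. Then we show that the two calculi have the same normalizing terms under strong evaluation as well. Lastly, we compute the shortest and the longest weak silly evaluations of every terminating term, and the exact worst-case overhead over call-by-value. For a closed $\lambda$-term taking $n$ call-by-value steps, a normalizing silly evaluation has between $n$ and $2^n-1$ multiplicative steps, and at most $3(2^n-1)$ steps overall. All these bounds are attained.

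## 1. Introduction

Call-by-need combines the good sides of call-by-name and call-by-value (CbV). Accattoli and Lancelot [AL26] study the opposite combination, *call-by-silly* (CbS), which copies arguments before evaluating them and evaluates arguments before erasing them. They formalize it as the *silly substitution calculus* (SSC) and equip it with *silly multi types*. Their main theorem is that CbS and CbV induce the same contextual equivalence on $\lambda$-terms, because silly types characterize termination of closed $\lambda$-terms in both.

**Three Limits.** The comparison in [AL26] covers only closed terms. Silly types fail subject reduction for Open CbV, and their adequacy for it is left as a conjecture. It covers only weak evaluation, the strong case being left to future work. Finally, it does not say how much slower than CbV the SSC can be. We address the three points, taking as CbV calculus Accattoli and Paolini's *value substitution calculus* (VSC) [AP12].

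**Contribution 1: Open Terms.** We prove the conjecture (Theorem 4.2). Open CbV steps change the multiplicities in type contexts, but such changes can be propagated through every weak context, both forwards and backwards.

**Contribution 2: Strong Evaluation.** With reduction allowed everywhere, a term has a normal form in the SSC if and only if it has one in the VSC, and the two normal forms unfold to the same $\lambda$-term (Theorem 5.5). Multiplicities cannot be changed freely under abstractions, so the proof goes through standardization.

**Contribution 3: Shortest and Longest Evaluations.** For every terminating term, the least number of multiplicative steps in a normalizing weak silly evaluation is its number of CbV multiplicative steps (Theorem 6.4). The greatest number is computed by a CbV evaluator that remembers what each argument cost (Theorem 7.4). The exact lengths in [AL26] are for closed terms only.

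**Contribution 4: The Exact Overhead.** Suppose that a $\lambda$-term takes $n\ge1$ multiplicative steps in Open CbV, and that its normal form has $k$ applications out of abstractions. Then its weak silly evaluations have at most $M(n,k)$ multiplicative steps, where

$$M(0,k)=0,\qquad M(n+1,k)=\max_{0\le j\le k}\bigl(1+(j+2)\,M(n,k-j)\bigr).$$

This is optimal for all $n$ and $k$, and $M(n,k)\le(2+k/n)^n-1$ (Theorem 8.3). Closed terms have $k=0$, and $M(n,0)=2^n-1$.

**Related Work.** To our knowledge, [AL26] is the state of the art on these questions. Silly types are close to the systems of Kesner and Ventura [KV14] and of Manzonetto et al. [MPR19]. The failure of subject reduction adapts an example by Kesner reported in [AG22].

Several of our tools are borrowed:

- Subject reduction with a shrinking type context is familiar from strong normalization [BL13].
- Shrinking types come from [dC18, AGK20]. Accattoli, Guerrieri, and Leberle use them for the strong VSC with Ehrhard's CbV types [AGL23].
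- Our standardization proof follows Kashima's method [Kas00].
- Our evaluator simplifies Grégoire and Leroy's accumulators [GL02].
- Attaching costs to arguments recalls de Vrijer's exact estimates [dV87] and Moran and Sands's ticks [MS99].

That the loss of sharing can cost exponentially is folklore. Our contribution on this point is the upper bound and its exact value.

## 2. The Silly and the Value Substitution Calculi

In this section, we define the two calculi, each in a weak and in a strong version.

**Terms and Contexts.** Terms, values, substitution contexts, and answers are given by:

$$t,u,s,r::=x\mid\lambda x.t\mid tu\mid t[x{\leftarrow}u]\qquad v::=x\mid\lambda x.t$$
$$S::=\langle\cdot\rangle\mid S[x{\leftarrow}u]\qquad a::=S\langle\lambda x.t\rangle$$

The *explicit substitution* (ES) $t[x{\leftarrow}u]$ binds $x$ in $t$, and *$\lambda$-terms* are the terms without ESs. We work up to $\alpha$-renaming, keeping bound variables distinct from each other and from free ones. Meta-level substitution is noted $t\{x{\leftarrow}u\}$. We set $\mathsf I:=\lambda z.z$ and $\Omega:=(\lambda z.zz)(\lambda z.zz)$.

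A position is *shallow* if it is not under an abstraction. Arbitrary contexts are noted $C$. *Weak* contexts, noted $W$, are those with a shallow hole. We write $C\langle\!\langle t\rangle\!\rangle$ for a plugging that captures no variable of $t$.

**Rewriting Rules.** There are four root rules:

$$\begin{array}{rcll}
S\langle\lambda x.t\rangle u&\mapsto_{\mathsf m}&S\langle t[x{\leftarrow}u]\rangle\\
C\langle\!\langle x\rangle\!\rangle[x{\leftarrow}u]&\mapsto_{\mathsf e}&C\langle\!\langle u\rangle\!\rangle[x{\leftarrow}u]\\
t[x{\leftarrow}S\langle\lambda y.s\rangle]&\mapsto_{\mathsf{gcv}}&S\langle t\rangle&\text{if }x\notin\mathrm{fv}(t)\\
t[x{\leftarrow}S\langle v\rangle]&\mapsto_{\mathsf{vs}}&S\langle t\{x{\leftarrow}v\}\rangle
\end{array}$$

The first two are called *multiplicative* and *exponential*. The rules give four reductions:

| | rules | closed by weak contexts | closed by all contexts |
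|---|---|---|---|
| SSC | $\mathsf m,\mathsf e,\mathsf{gcv}$ | $\to_{\mathsf w}$ (with $C$ weak in rule $\mathsf e$) | $\to_{\mathsf s}$ |
| VSC | $\mathsf m,\mathsf{vs}$ | $\to_{\mathsf o}$ | $\to_{\mathsf{vsc}}$ |

Reduction $\to_{\mathsf w}$ is the one of [AL26], and $\to_{\mathsf o}$ is Open CbV. Some papers, such as [AGL23], restrict rule $\mathsf{vs}$ to abstractions. Our statements and proofs hold for both variants.

**Settled Terms.** A term is *settled* if no sub-term has shape $au$ or $t[x{\leftarrow}a]$ with $a$ an answer. It is *weakly settled* if no shallow sub-term has such a shape.

**Lemma 2.1 (Settled terms).** *Normal forms of $\to_{\mathsf s}$ and $\to_{\mathsf{vsc}}$ are settled, and those of $\to_{\mathsf o}$ are weakly settled. Every settled term has a normal form for $\to_{\mathsf s}$ and for $\to_{\mathsf{vsc}}$.*

*Proof.* The term $au$ is an $\mathsf m$-redex. The term $t[x{\leftarrow}a]$ is a $\mathsf{vs}$-redex, and it is an $\mathsf e$-redex or a $\mathsf{gcv}$-redex according to whether $x\in\mathrm{fv}(t)$.

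In a settled term, the only VSC redexes have shape $s[x{\leftarrow}S\langle y\rangle]$, and the only SSC steps copy a settled non-answer. Neither kind of step turns a non-answer into an answer, so reducts are settled. These VSC steps decrease the number of ESs, hence terminate. For the SSC, an $\mathsf e$-normal form is reached by induction on the term: for $s[x{\leftarrow}u]$, normalize $s$ and $u$, then replace all the occurrences of $x$. ∎

**Elementary Moves.** We decompose steps into the following *moves*, performed without capture:

$$\begin{array}{lrcl}
(\mathsf{app})&t[y{\leftarrow}r]\,u&\rightsquigarrow&(tu)[y{\leftarrow}r]\\
(\mathsf{assoc})&t[x{\leftarrow}s[y{\leftarrow}r]]&\rightsquigarrow&t[x{\leftarrow}s][y{\leftarrow}r]\\
(\mathsf B)&(\lambda x.t)u&\rightsquigarrow&t[x{\leftarrow}u]\\
(\mathsf{dup})&C\langle\!\langle x\rangle\!\rangle[x{\leftarrow}u]&\rightsquigarrow&C\langle\!\langle u\rangle\!\rangle[x{\leftarrow}u]\\
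(\mathsf{val})&t[x{\leftarrow}v]&\rightsquigarrow&t\{x{\leftarrow}v\}
\end{array}$$

An $\mathsf m$-step is a sequence of $\mathsf{app}$ moves followed by $\mathsf B$. An $\mathsf e$-step is a $\mathsf{dup}$ move. A $\mathsf{vs}$-step or a $\mathsf{gcv}$-step is a sequence of $\mathsf{assoc}$ moves followed by $\mathsf{val}$. The moves of a weak step take place in weak contexts.

A move is *exact* unless it is $\mathsf{assoc}$ with $x\in\mathrm{fv}(t)$, or $\mathsf{val}$ with $v$ a variable. SSC steps are made of exact moves only.

## 3. Silly Multi Types, Up to Multiplicities

Here, we recall the silly type system and study the effect of moves on its derivations.

**Types and Rules.** Linear types are $L::=\mathsf{norm}\mid\bullet\mid M\to L$. Multi types $M$ are finite multisets of linear types, the empty one being $\mathbf 0$. Type contexts $\Gamma$ map variables to multi types, almost all empty. A premise $\Delta\vdash u:[L_1,\dots,L_p]$ stands for $p$ derivations $\Delta_i\vdash u:L_i$ with $\Delta=\biguplus_i\Delta_i$.

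$$\frac{}{x:[L]\vdash x:L}\,\mathsf{ax}\qquad\frac{}{\vdash\lambda x.t:\mathsf{norm}}\,\mathsf{ax}_\lambda\qquad\frac{\Gamma,x:M\vdash t:L}{\Gamma\vdash\lambda x.t:M\to L}\,\lambda$$

$$\frac{\Gamma\vdash t:M\to L\quad\Delta\vdash u:M\uplus[\mathsf{norm}]}{\Gamma\uplus\Delta\vdash tu:L}\,@\qquad\frac{\Gamma,x:M\vdash t:L\quad\Delta\vdash u:M\uplus[\mathsf{norm}]}{\Gamma\uplus\Delta\vdash t[x{\leftarrow}u]:L}\,\mathsf{ES}$$

This is the system of [AL26] plus the constant $\bullet$, needed only in Section 5. Replacing $\bullet$ by $\mathsf{norm}$ preserves derivations, so typability is unchanged.

We write $\pi\triangleright\Gamma\vdash t:L$ for a derivation and $|\pi|$ for its number of rules. A position is *typed $h$ times* if $h$ rules of $\pi$ have the sub-term at that position as subject. Shallow positions are typed at least once, because of the extra $\mathsf{norm}$ premises. Only free variables of $t$ have a non-empty type in $\Gamma$.

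**Lemma 3.1 (Grafting).** *Let $t'$ be obtained from $t$ by replacing some free occurrences of $x$ with $u$, without capture. The derivations of $t'$ are exactly those obtained from a derivation of $t$ by replacing each axiom on these occurrences with a derivation of $u$ of the same type. The final type is unchanged. In the final context, the types of the replaced axioms give way to the contexts of the grafted derivations.*

*Proof.* By induction on $t$. No binder of $t$ captures a variable of $u$, so the multi types of the bound variables of $t$ are unaffected. ∎

**Comparing Contexts.** We write $\Gamma'\le\Gamma$ for pointwise multiset inclusion. We say that $\Gamma'$ is *covered* by $\Gamma$ if, for all $x$, every type in $\Gamma'(x)$ occurs in $\Gamma(x)$ or is $\mathsf{norm}$. Both relations are transitive and compatible with $\uplus$.

**Lemma 3.2 (Root moves).** *Consider a move at the root of a term.*

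1. Forward: *a derivation $\pi$ of the left side, with context $\Gamma$, gives a derivation $\pi'$ of the right side with the same type, a context $\Gamma'\le\Gamma$, and $|\pi'|\le|\pi|$. The last inequality is strict for $\mathsf B$ and $\mathsf{val}$.*
2. Backward: *a derivation of the right side, with context $\Gamma$, gives one of the left side with the same type and a context $\Gamma'$ covered by $\Gamma$.*
3. *If the move is exact then $\Gamma'=\Gamma$ in both points.*

*Proof.* Cases of the move:

- $\mathsf{app}$. Since $y\notin\mathrm{fv}(u)$, both sides are built from the same derivations of $t$, $r$, and $u$, using $@$ and $\mathsf{ES}$ in opposite orders.
- $\mathsf B$. The abstraction has an arrow type, so it is typed by rule $\lambda$. Rules $\lambda$ and $@$ together have the same premises as rule $\mathsf{ES}$.
- $\mathsf{dup}$. By grafting, move the derivations of $u$ matching the axioms on the replaced occurrence from the ES to these axioms, or back.
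- $\mathsf{val}$. The left side consists of a derivation $\Gamma_t,x:M\vdash t:L$, derivations of $v:M$, and one extra derivation of $v:\mathsf{norm}$. By grafting, the first two items amount to a derivation of $t\{x{\leftarrow}v\}$. The extra derivation is an axiom, which we drop or add. Its context is empty if $v$ is an abstraction, and is $y:[\mathsf{norm}]$ if $v=y$.
- $\mathsf{assoc}$. Let $M$ be the type of $x$ and $p:=|M|+1$. The left side consists of a derivation of $t$, of $p$ derivations $\Delta_i\vdash s:L_i$, of derivations of $r:\biguplus_i\Delta_i(y)$, and of $p$ extra derivations of $r:\mathsf{norm}$. The right side has the same components, but only *one* extra derivation, and two $\mathsf{ES}$ rules instead of $p+1$. Forwards, keep one extra derivation. Backwards, take $p$ copies of it. If $x\notin\mathrm{fv}(t)$ then $p=1$. ∎

**Proposition 3.3 (Exact invariance for the SSC).** *If $t\to_{\mathsf s}u$ then $t$ and $u$ have the same judgements. The forward transformation does not increase the size of derivations, and decreases it if $t\to_{\mathsf w}u$.*

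*Proof.* Apply Lemma 3.2 to every sub-derivation typing the position of the move. Its judgement is unchanged, so the rest of the derivation is unaffected. For a weak step there is at least one such sub-derivation, and a $\mathsf{dup}$ on a shallow occurrence removes at least one axiom. ∎

**Proposition 3.4 (Invariance up to multiplicities for Open CbV).** *Let $t\to_{\mathsf o}u$.*

1. *If $\pi\triangleright\Gamma\vdash t:L$ then there is $\pi'\triangleright\Gamma'\vdash u:L$ with $\Gamma'\le\Gamma$ and $|\pi'|<|\pi|$.*
2. *If $\Gamma\vdash u:L$ then $\Gamma'\vdash t:L$ for some $\Gamma'$ covered by $\Gamma$.*

*Proof.* We extend Points 1 and 2 of Lemma 3.2 to moves in a weak context $W$, by induction on $W$. This suffices, since every step ends with $\mathsf B$ or $\mathsf{val}$.

If $W$ is $W's$, $sW'$, or $s[y{\leftarrow}W']$, apply the *i.h.* to each derivation of the sub-term containing the move. There is at least one.

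If $W=W'[y{\leftarrow}s]$, the *i.h.* may change the multi type $M$ of $y$ into some $M'$. Forwards, $M'$ is included in $M$, and we discard the superfluous derivations of $s$. Backwards, every type in $M'$ occurs in $M\uplus[\mathsf{norm}]$. So we already have a derivation of $s$ for it, which we copy as needed. Copies only repeat types in the final context. ∎

## 4. Open Call-by-Value and Operational Equivalence

We can now prove the conjecture of [AL26].

**Lemma 4.1 (Weakly settled terms are typable).** *A weakly settled term is typable with $\mathsf{norm}$. If it is not an answer, it is typable with every linear type.*

*Proof.* By induction on the term. Variables and abstractions are typed by axioms. In $su$, the term $s$ is not an answer, so we type it with $\mathbf 0\to L$, and $u$ with $\mathsf{norm}$. In $s[x{\leftarrow}u]$, we type $s$ by the *i.h.* The term $u$ is not an answer, so it has all the types requested by rule $\mathsf{ES}$. ∎

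**Theorem 4.2 (Open adequacy and equivalence).** *For every term $t$, the following are equivalent:*

1. *$t$ is typable;*
2. *$t$ has no infinite $\to_{\mathsf o}$-sequence;*
3. *$t$ has a $\to_{\mathsf o}$-normal form;*
4. *$t$ has no infinite $\to_{\mathsf w}$-sequence;*
5. *$t$ has a $\to_{\mathsf w}$-normal form.*

*Proof.* Proposition 3.4.1 gives $1\Rightarrow2$, and $2\Rightarrow3$ is obvious. Lemmas 2.1 and 4.1 and Proposition 3.4.2 give $3\Rightarrow1$. The equivalence of 1, 4, and 5 for arbitrary terms is proved in [AL26, Section 6]. ∎

We call such terms *terminating*. On $\lambda$-terms, the open VSC, the fireball calculus, and the shuffling calculus have the same normalizing terms [AG16]. Thus the conjecture holds for each of these presentations of Open CbV.

## 5. Strong Evaluation and Shrinking Types

In this section, we extend the equivalence to reduction under abstractions.

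**Shrinking Derivations.** *Left* types $P$ and *right* types $R$ are defined by:

$$P::=\mathsf{norm}\mid\bullet\mid[R]\to P\qquad\qquad R::=\bullet\mid[P_1,\dots,P_p]\to R\quad(p\ge0)$$

A type context is *left* if it contains only left types. A context included in, or covered by, a left context is left. A derivation is *shrinking* if its final context is left and its final type is right.

**Correctness.** Shrinking derivations of weakly settled terms look inside all the shallow abstractions.

**Lemma 5.1 (Bodies are typed).** *Let $t$ be weakly settled and $\pi\triangleright\Gamma\vdash t:L$ with $\Gamma$ left.*

1. *If $t$ is not an answer then $L$ is left.*
2. *If $t$ is not an answer or $L$ is right, then the body of every shallow abstraction of $t$ has a shrinking derivation that is a proper sub-derivation of $\pi$.*

*Proof.* By induction on $t$. Cases:

- *Variable.* The type $L$ occurs in $\Gamma$.
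- *Abstraction.* A right type is not $\mathsf{norm}$, so the last rule is $\lambda$, and its premise is shrinking.
- *Application $su$.* The term $s$ is not an answer, so by the *i.h.* its type is left. It is then $[R]\to L$ with $L$ left. Point 2 follows from the *i.h.* for $s$ and for the derivation of $u:R$.
- *Substitution $s[x{\leftarrow}u]$.* The term $u$ is not an answer, so by the *i.h.* all its types in $\pi$ are left. Hence the context of the derivation of $s$ is left. Apply the *i.h.* to $s$, which is an answer exactly when $t$ is, and to any derivation of $u$. ∎

**Proposition 5.2 (Shrinking correctness).** *If $t$ has a shrinking derivation $\pi$, then it has a normal form for $\to_{\mathsf s}$ and for $\to_{\mathsf{vsc}}$.*

*Proof.* Fix one of the two calculi. By Lemma 2.1, it is enough to reduce $t$ to a settled term. We proceed by induction on $|\pi|$.

If $t$ is weakly settled, then by Lemma 5.1 and the *i.h.* the bodies of its shallow abstractions reduce to settled terms. Reducing them does not change which shallow sub-terms are answers, so the result is settled.

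Otherwise, $t$ has a shallow sub-term $au$ or $s[x{\leftarrow}a]$. In the VSC this is a $\to_{\mathsf o}$-redex, and Proposition 3.4.1 applies. In the SSC, we fire $au$. For $s[x{\leftarrow}a]$, we replace all the occurrences of $x$ and then do a weak $\mathsf{gcv}$-step. Proposition 3.3 applies to these steps. In every case the reduct has a smaller shrinking derivation, and we conclude by the *i.h.* ∎

**Completeness.** Proposition 3.4.2 is about weak steps only, so we first bring weak steps to the front. Define $t\gg u$ by induction on $u$:

- $t\gg x$ if $t\to_{\mathsf o}^*x$;
- $t\gg\lambda x.u$ if $t\to_{\mathsf o}^*\lambda x.s$ with $s\gg u$;
- $t\gg u_1u_2$ if $t\to_{\mathsf o}^*s_1s_2$ with $s_i\gg u_i$ for $i=1,2$;
- $t\gg u_1[x{\leftarrow}u_2]$ if $t\to_{\mathsf o}^*s_1[x{\leftarrow}s_2]$ with $s_i\gg u_i$ for $i=1,2$.

This relation is reflexive and compatible with the term constructors. Moreover, $t\to_{\mathsf o}^*t'\gg u$ implies $t\gg u$.

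**Lemma 5.3 (Standardization).** *If $t\to_{\mathsf{vsc}}^*u$ then $t\gg u$.*

*Proof.* We need two facts.

(a) If $t\gg u$ and $v_0\gg v$ for values $v_0,v$, then $t\{x{\leftarrow}v_0\}\gg u\{x{\leftarrow}v\}$. This is an induction on $u$, using that $\to_{\mathsf o}$ is stable by substitution of values.

(b) If $t\gg S\langle v\rangle$ then $t\to_{\mathsf o}^*S_0\langle v_0\rangle$, where $S_0$ and $S$ have the same binders and $\gg$-related contents. Here $v_0=v$ if $v$ is a variable, and $v_0=\lambda x.s_0$ with $s_0\gg s$ if $v=\lambda x.s$. This is an induction on $S$, using that substitution contexts are weak.

It suffices to show that $t\gg u\to_{\mathsf{vsc}}u'$ implies $t\gg u'$, by induction on the context of the step. Non-empty contexts follow from the *i.h.* The root cases are:

- $u=S\langle\lambda x.s\rangle u_2$. Then $t\to_{\mathsf o}^*s_1s_2$ with $s_1\gg S\langle\lambda x.s\rangle$ and $s_2\gg u_2$. By (b),
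$$t\to_{\mathsf o}^*S_0\langle\lambda x.s_0\rangle s_2\to_{\mathsf o}S_0\langle s_0[x{\leftarrow}s_2]\rangle\gg u'.$$
- $u=u_1[x{\leftarrow}S\langle v\rangle]$. Then $t\to_{\mathsf o}^*s_1[x{\leftarrow}s_2]$ with $s_1\gg u_1$ and $s_2\gg S\langle v\rangle$. By (b) and (a),
$$t\to_{\mathsf o}^*s_1[x{\leftarrow}S_0\langle v_0\rangle]\to_{\mathsf o}S_0\langle s_1\{x{\leftarrow}v_0\}\rangle\gg u'.\qquad∎$$

**Proposition 5.4 (Shrinking completeness).** *Let $t\gg u$ with $u$ settled. Then, in left contexts:*

1. *$t$ is typable with some right type, and also with $\mathsf{norm}$;*
2. *if $u$ is not an answer, $t$ is typable with every left type.*

*Proof.* By induction on $u$. For non-answers, Point 2 implies Point 1, since $\bullet$ is both left and right. Proposition 3.4.2 preserves types and left contexts. So we may replace $t$ by the $\to_{\mathsf o}$-reduct given by the definition of $\gg$. Cases:

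- $t=x$. Use an axiom.
- $t=\lambda x.s$. By the *i.h.*, $\Gamma,x:M\vdash s:R$ in a left context. Then $t$ has the right type $M\to R$. Rule $\mathsf{ax}_\lambda$ gives $\mathsf{norm}$.
- $t=s_1s_2$ and $u=u_1u_2$. By the *i.h.*, $s_2$ has a right type $R$ and the type $\mathsf{norm}$. Since $u_1$ is not an answer, $s_1$ has type $[R]\to P$ for every left $P$. Then $t$ has type $P$.
- $t=s_1[x{\leftarrow}s_2]$ and $u=u_1[x{\leftarrow}u_2]$. The term $u$ is an answer exactly when $u_1$ is, so the *i.h.* gives the required types to $s_1$. In each such derivation, the types of $x$ are left. Since $u_2$ is not an answer, $s_2$ has all of them, and also $\mathsf{norm}$. ∎

**Operational Equivalence.** The *unfolding* of a term is the $\lambda$-term obtained by turning all its ESs into meta-level substitutions.

**Theorem 5.5 (Strong equivalence).** *For every term $t$, the following are equivalent:*

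1. *$t$ has a shrinking derivation;*
2. *$t$ has a $\to_{\mathsf s}$-normal form;*
3. *$t$ has a $\to_{\mathsf{vsc}}$-normal form.*

*Moreover, all these normal forms have the same unfolding.*

*Proof.* Proposition 5.2 gives $1\Rightarrow2$ and $1\Rightarrow3$. Lemmas 2.1 and 5.3 and Proposition 5.4 give $3\Rightarrow1$. For $2\Rightarrow1$, the normal form $u$ is settled and $u\gg u$. So $u$ has a shrinking derivation, which transfers to $t$ by Proposition 3.3.

Steps of both calculi unfold to $\beta$-reduction sequences. By induction, settled terms unfold to $\beta$-normal forms, which are headed by a variable in the case of non-answers. Confluence of $\beta$ gives the last claim. ∎

By Theorems 4.2 and 5.5, the SSC and the VSC have the same contextual equivalence on all terms. This holds whether one observes weak or strong normalization, and whether or not contexts are required to be closing.

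## 6. Evaluation Trees and Minimality

We now return to weak reduction and count steps. The tool is a big-step CbV evaluator that remembers only the head variable of a stuck application:

$$\frac{}{v\Downarrow v}\qquad\frac{t\Downarrow\lambda x.s\quad u\Downarrow v\quad s\{x{\leftarrow}v\}\Downarrow v'}{tu\Downarrow v'}\,\beta$$

$$\frac{t\Downarrow y\quad u\Downarrow v}{tu\Downarrow y}\,\mathsf{inert}\qquad\frac{u\Downarrow v\quad s\{x{\leftarrow}v\}\Downarrow v'}{s[x{\leftarrow}u]\Downarrow v'}\,\mathsf{let}$$

A term $t$ has at most one evaluation tree, and $t\Downarrow v$ implies $\mathrm{fv}(v)\subseteq\mathrm{fv}(t)$. When the tree exists, $n(t)$ and $k(t)$ are its numbers of $\beta$ and $\mathsf{inert}$ rules.

**Lemma 6.1 (Moves and trees).** *Let $t'$ be obtained from $t$ by a move in a weak context $W$, with $C$ weak in the case of $\mathsf{dup}$. Then $t\Downarrow v'$ if and only if $t'\Downarrow v'$. In that case:*

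1. *$\mathsf{app}$, $\mathsf{assoc}$, and $\mathsf{val}$ preserve $n$ and $k$;*
2. *$\mathsf B$ decreases $n$ by one and preserves $k$;*
3. *a $\mathsf{dup}$ move copying $u$ increases $n$ by $n(u\sigma)$, for some substitution $\sigma$ of values for the variables bound by $W$.*

*Proof.* By induction on the depth of $W$. If $W$ is non-empty, apply the *i.h.* to the premise containing the move. For $W=W'[y{\leftarrow}r]$, note that substituting a value for $y$ gives a move of the same kind, at the depth of $W'$.

At the root, the two sides of $\mathsf{app}$ and of $\mathsf{assoc}$ have the same sub-trees, with the last two rules permuted. The move $\mathsf B$ turns a $\beta$ rule into a $\mathsf{let}$ rule, and $\mathsf{val}$ removes a $\mathsf{let}$ rule.

For $\mathsf{dup}$, both sides first require $u\Downarrow v$. They continue with $C'\langle\!\langle v\rangle\!\rangle$ and $C'\langle\!\langle u\rangle\!\rangle$ respectively, where $C':=C\{x{\leftarrow}v\}$ is weak. By induction on the depth of $C'$, the tree of the latter is the tree of the former with one leaf $v\Downarrow v$ replaced by the tree of $u$. ∎

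A term is *quiet* if it has no shallow $\mathsf m$-redex and no shallow occurrence of a bound variable. Normal forms of $\to_{\mathsf w}$ are quiet.

**Lemma 6.2 (Trees of normal forms).** *If $t$ is quiet or weakly settled, then $t\Downarrow v$ for some $v$, which is a variable unless $t$ is an answer. Moreover, $n(t)=0$ and $k(t)$ is the number of shallow applications of $t$.*

*Proof.* By induction on the number of shallow constructors. Values are immediate. In $su$, the term $s$ is not an answer, so rule $\mathsf{inert}$ applies.

In $s[x{\leftarrow}u]$, the *i.h.* gives $u\Downarrow v$. In the quiet case $x$ has no shallow occurrence, and in the weakly settled case $v$ is a variable. Either way, $s\{x{\leftarrow}v\}$ has the same shallow structure as $s$, and the *i.h.* applies to it. ∎

The two lemmas give the meaning of $n$ and $k$.

**Corollary 6.3.** *Every terminating term $t$ has an evaluation tree. Any $\to_{\mathsf o}$-sequence from $t$ to a normal form has $n(t)$ multiplicative steps, and that normal form has $k(t)$ shallow applications.*

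For a closed $\lambda$-term, the tree is the usual big-step CbV derivation. Then $k(t)=0$, and $n(t)$ is the number of steps of Plotkin's weak $\beta_v$-evaluation.

**Theorem 6.4 (CbV is minimal in the SSC).** *Let $t$ be terminating. The least number of $\mathsf m$-steps in a $\to_{\mathsf w}$-sequence from $t$ to a normal form is $n(t)$.*

*Proof.* By Lemma 6.1, $\mathsf m$-steps decrease $n$ by one, $\mathsf{gcv}$-steps preserve it, and $\mathsf e$-steps do not decrease it. Normal forms have $n=0$, which gives the lower bound.

Since $\to_{\mathsf w}$ has no infinite sequence from $t$, it remains to find, in every non-normal reduct, a step that does not increase $n$. Take an $\mathsf m$-step or a $\mathsf{gcv}$-step if there is one.

Otherwise, order the shallow variable occurrences by putting $s$ before $u$ in $su$, and $u$ before $s$ in $s[x{\leftarrow}u]$. Replace the first occurrence of a bound variable. The copied term $u$ comes earlier in the order, so it has no shallow occurrence of any variable bound in the whole term. It has no shallow $\mathsf m$-redex either. Hence $u\sigma$ is quiet, and $n(u\sigma)=0$ in Lemma 6.1.3. ∎

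## 7. Delays, Exact Lengths, and Maximality

Fix real numbers $\mu,\varepsilon\ge0$. The *price* of a $\to_{\mathsf w}$-sequence is $\mu$ times its number of $\mathsf m$-steps plus $\varepsilon$ times its number of $\mathsf e$-steps. In this section, we compute the maximal price of the sequences from a given term.

**Evaluating with Delays.** *Delayed terms* have additional leaves $v^w$, where the *delay* $w$ is a non-negative real and no binder above the leaf captures a variable of $v$. The leaf stands for a term that costs $w$ each time it is evaluated to $v$. We annotate the evaluator with costs:

$$\frac{}{v\Downarrow^0v}\qquad\frac{}{v^w\Downarrow^wv}\qquad\frac{t\Downarrow^{c_1}\lambda x.s\quad u\Downarrow^{c_2}v\quad s\{x{\leftarrow}v^{c_2+\varepsilon}\}\Downarrow^{c_3}v'}{tu\Downarrow^{\mu+c_1+c_2+c_3}v'}\,\beta$$

$$\frac{t\Downarrow^{c_1}y\quad u\Downarrow^{c_2}v}{tu\Downarrow^{c_1+c_2}y}\,\mathsf{inert}\qquad\frac{u\Downarrow^{c_2}v\quad s\{x{\leftarrow}v^{c_2+\varepsilon}\}\Downarrow^{c_3}v'}{s[x{\leftarrow}u]\Downarrow^{c_2+c_3}v'}\,\mathsf{let}$$

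Annotations do not affect the shape of trees. So every terminating term $t$ has a unique cost $c(t)$, defined by $t\Downarrow^{c(t)}v$.

**The Cost of a Derivation.** A derivation of $v^w$ is a derivation of $v$ with a *surcharge* $w$. The cost $\kappa(\pi)$ of a derivation is the sum of:

- $\mu+\varepsilon|M|$ for each $\lambda$ rule, where $M$ is the type of the bound variable;
- $\varepsilon|M|$ for each $\mathsf{ES}$ rule, with $M$ as above;
- all the surcharges.

The *multiplicity* in $\pi$ of a weak step is the number of times that $\pi$ types the redex or, for an $\mathsf e$-step, the replaced occurrence. It is at least $1$.

**Lemma 7.1 (Steps and costs).** *Let $t\to_{\mathsf w}u$ be a step of multiplicity $h$ in a derivation $\pi$ of $t$. The transformation of Proposition 3.3 has the following effect:*

| step | $\kappa$ | number of $\mathsf{ES}$ rules |
|---|---|---|
| $\mathsf m$ | $-h\mu$ | $+h$ |
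| $\mathsf e$ | $-h\varepsilon$ | unchanged |
| $\mathsf{gcv}$ | unchanged | $-h$ |

*Proof.* We inspect the proof of Lemma 3.2. The move $\mathsf{app}$ and the exact $\mathsf{assoc}$ only permute rules. The move $\mathsf B$ turns $h$ pairs of $\lambda$ and $@$ rules into $\mathsf{ES}$ rules with the same $M$. The move $\mathsf{dup}$ removes $h$ axioms on an ES-bound variable and relocates sub-derivations. The final $\mathsf{val}$ of a $\mathsf{gcv}$-step removes $h$ rules $\mathsf{ES}$ with $M=\mathbf 0$, together with their $\mathsf{ax}_\lambda$ premises. ∎

**Tight Contexts.** We call *tight* the types $T::=\mathsf{norm}\mid\mathbf 0\to T$, and the contexts containing only such types. Every value has a derivation of type $\mathsf{norm}$ and cost $0$ in a tight context, namely an axiom.

**Proposition 7.2 (Trees give derivations).** *Let $t\Downarrow^cv'$, and let $\pi$ derive $v':L$ in a tight context. Then $t:L$ has a derivation of cost $c+\kappa(\pi)$ in a tight context.*

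*Proof.* By induction on the tree. Leaves are immediate. Other cases:

- *Rule $\mathsf{inert}$.* Here $\pi$ is an axiom, so $L$ is tight and $\kappa(\pi)=0$. Apply the *i.h.* to the first premise with the axiom for $y:\mathbf 0\to L$, and to the second one with the axiom for $v:\mathsf{norm}$. Rule $@$ gives cost $c_1+c_2$.

- *Rule $\mathsf{let}$.* The *i.h.* gives a derivation of $s\{x{\leftarrow}v^{c_2+\varepsilon}\}:L$ of cost $c_3+\kappa(\pi)$. By grafting, it splits into $\rho_0\triangleright\Gamma_0,x:[L_1,\dots,L_p]\vdash s:L$ and $\rho_i\triangleright\Gamma_i\vdash v:L_i$, with $\Gamma_0,\dots,\Gamma_p$ tight and
$$c_3+\kappa(\pi)=\kappa(\rho_0)+\sum_{i=1}^p\bigl(\kappa(\rho_i)+c_2+\varepsilon\bigr).$$
The *i.h.* for $u\Downarrow^{c_2}v$ gives derivations of $u:L_i$ of cost $c_2+\kappa(\rho_i)$, and one of $u:\mathsf{norm}$ of cost $c_2$. Rule $\mathsf{ES}$ adds $p\varepsilon$. The total is $c_2+c_3+\kappa(\pi)$.

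- *Rule $\beta$.* Obtain $\rho_0$ and the derivations of $u$ as in the previous case. Rule $\lambda$ applied to $\rho_0$ types $\lambda x.s$ in the tight context $\Gamma_0$, at cost $\kappa(\rho_0)+\mu+p\varepsilon$. The *i.h.* for the first premise adds $c_1$. Rule $@$ then gives the total $\mu+c_1+c_2+c_3+\kappa(\pi)$. ∎

**Lemma 7.3 (Steps of multiplicity one).** *Let $t$ be a term without delays and $\pi\triangleright\Gamma\vdash t:\mathsf{norm}$ with $\Gamma$ tight. Then $\kappa(\pi)=0$, or some weak $\mathsf m$-step or $\mathsf e$-step from $t$ has multiplicity $1$.*

*Proof.* Call *simple* a shallow position of $t$ that is typed exactly once. Suppose that there is no step as in the statement. Then no simple position holds an $\mathsf m$-redex or a bound variable. In particular, variables at simple positions have tight types.

Let $s$ be a sub-term at a simple position, typed by $\pi_s$ with $L$, where $L=\mathsf{norm}$ if $s$ is an answer. We prove by induction on $s$ that $L$ is tight, $\pi_s$ has cost $0$ and no $\lambda$ rule, and all the shallow positions of $s$ are simple. Cases:

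- *Variable or abstraction.* The derivation $\pi_s$ is an axiom with a tight type.
- $s=s_1s_2$. The position of $s_1$ is simple, and $s_1$ is not an answer. By the *i.h.* its type is tight, so it is $\mathbf 0\to L$ with $L$ tight. Hence $s_2$ is typed once, with $\mathsf{norm}$, and the *i.h.* applies to it.
- $s=s_1[x{\leftarrow}s_2]$. The *i.h.* applies to $s_1$. A shallow occurrence of $x$ in $s_1$ would be simple, so there is none. The other occurrences are not typed, as there is no $\lambda$ rule. Hence $x$ has type $\mathbf 0$. So $s_2$ is typed once, with $\mathsf{norm}$, and the *i.h.* applies to it.

Taking $s=t$ concludes the proof. ∎

**Theorem 7.4 (Longest evaluations).** *Let $t$ be terminating. The maximal price of a $\to_{\mathsf w}$-sequence from $t$ is $c(t)$.*

*Proof.* Proposition 7.2 gives a derivation of $t:\mathsf{norm}$ of cost $c(t)$ in a tight context. By Lemma 7.1, no sequence has a greater price.

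Conversely, fire $\mathsf m$-steps and $\mathsf e$-steps of multiplicity $1$ as long as possible. The judgement is preserved and the process terminates, by Proposition 3.3. Each step decreases $\kappa$ by exactly its price, and the final cost is $0$ by Lemma 7.3. ∎

**Example.** For $(\lambda y.yy)(\mathsf{II})$, the argument costs $\mu+\varepsilon$. The whole term costs $6\mu+8\varepsilon$. This agrees with the 6 multiplicative and 8 exponential steps found for it in [AL26, Section 12].

## 8. The Exact Overhead

Here, we maximize $c(t)$ over the $\lambda$-terms with given $n(t)$ and $k(t)$. From now on, we assume $\mu\ge\varepsilon\ge0$.

**Chains.** For $j\in\mathbb N$ and $w\ge0$, let

$$f_j(w):=\mu+w+(j+1)(w+\varepsilon),$$
$$\Phi_{n,k}(w):=\max\{\,f_{j_1}\circ\dots\circ f_{j_n}(w)\mid j_1+\dots+j_n\le k\,\},$$

with $\Phi_{0,k}(w)=w$. The number $f_j(w)$ is the cost of applying $\lambda x.x\cdots x$, with $j+1$ occurrences of $x$, to an argument of cost $w$ that evaluates to a variable. We shall show that chains of such applications are the worst case.

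**Lemma 8.1 (Properties of chains).** *For $w,d\ge0$:*

1. $\Phi_{n,k}(w+d)\ge\Phi_{n,k}(w)+2^nd$, *and* $\Phi_{n+1,k}(w)\ge f_0(w)$;
2. $\Phi_{n,k}(\Phi_{n',k'}(w))\le\Phi_{n+n',k+k'}(w)$;
3. $\Phi_{n+1,k}(w)+w+\varepsilon\le\Phi_{n+1,k+1}(w)$;
4. $\Phi_{n+1,k}(w)+\Phi_{n'+1,k'}(w)-f_0(w)\le\Phi_{n+n'+1,k+k'}(w)$.

*Proof.* Each $f_j$ is affine, of slope at least $2$, and $f_j(w)\ge f_0(w)\ge w$. This gives Point 1. Point 2 holds by concatenating chains. For Point 3, increase the innermost index, using $f_{j+1}(w)=f_j(w)+w+\varepsilon$.

For Point 4, let the two maxima be $X=G(f_i(w))$ and $Y=G'(f_j(w))$, where $G$ and $G'$ are chains of lengths $n$ and $n'$. We have $f_{i+j}(w)=f_i(w)+(f_j(w)-f_0(w))$. Chains have slope at least $1$, so

$$G(f_{i+j}(w))\ge f_j(w)+(X-f_0(w)).$$

Since $X\ge f_0(w)$, applying $G'$ gives $G'(G(f_{i+j}(w)))\ge Y+X-f_0(w)$. ∎

**Lemma 8.2 (Bounded delays).** *Let $w\ge0$, and let $t$ be a delayed $\lambda$-term whose delays, at any depth, are at most $w+\varepsilon$. Let $t\Downarrow^cv$ with $n$ rules $\beta$ and $k$ rules $\mathsf{inert}$. Then:*

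1. *the delays in $v$ are at most $\max(w,c)+\varepsilon$;*
2. $\mu+w+c\le\Phi_{n+1,k}(w)$.

*Proof.* By induction on the tree. For a leaf, Point 1 is clear, and $c\le w+\varepsilon$ gives $\mu+w+c\le f_0(w)$.

Otherwise, let $c_i,n_i,k_i$ be the data of the $i$-th premise, and set $d_i:=\max(c_i,w+\varepsilon)$ for $i=1,2$. By the *i.h.* and Lemma 8.1.1, we have $\mu+w+d_i\le\Phi_{n_i+1,k_i}(w)$. Adding these two inequalities and using Lemma 8.1.4 gives

$$d_1+d_2+\mu-\varepsilon\ \le\ Z:=\Phi_{n_1+n_2+1,\,k_1+k_2}(w).\tag{$*$}$$

- *Rule $\mathsf{inert}$.* The result is a variable, so Point 1 holds. By $(*)$ and Lemma 8.1.3,
$$\mu+w+c\le Z+w+\varepsilon\le\Phi_{n+1,k}(w).$$

- *Rule $\beta$.* By the *i.h.*, the delays in the subject of the third premise are at most $\max(w,c_1,c_2)+\varepsilon$. The *i.h.* for that premise then gives Point 1.

  For Point 2, set $w':=d_1+d_2-w-\varepsilon$, which is at least $\max(w,c_1,c_2)$. Then:
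$$\begin{aligned}
\mu+w+c&\le(\mu+w'+c_3)+\mu+2w+\varepsilon\\
&\le\Phi_{n_3+1,k_3}(w')+2(w+\mu)&&\text{by the i.h. and }\varepsilon\le\mu\\
&\le\Phi_{n_3+1,k_3}(w'+w+\mu)&&\text{by Lemma 8.1.1}\\
&\le\Phi_{n_3+1,k_3}(Z)&&\text{by }(*)\\
&\le\Phi_{n+1,k}(w)&&\text{by Lemma 8.1.2,}
\end{aligned}$$
where the last line uses $n=n_1+n_2+n_3+1$ and $k=k_1+k_2+k_3$. ∎

**Theorem 8.3 (Exact overhead).** *Let $n\ge1$ and $k\ge0$. Consider the terminating $\lambda$-terms whose Open CbV evaluation has $n$ multiplicative steps and ends on a normal form with $k$ shallow applications.*

1. *The maximal price of a $\to_{\mathsf w}$-sequence from such a term is exactly $\Phi_{n,k}(0)$.*
2. *We have $\Phi_{n,k}(0)\le(\mu+\varepsilon)\bigl((2+k/n)^n-1\bigr)$, with equality if $k=0$.*
3. *Every $\to_{\mathsf w}$-sequence from such a term has at most $3\bigl((2+k/n)^n-1\bigr)$ steps, erasing steps included.*

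*Proof.*

1. By Corollary 6.3 and Theorem 7.4, we have to maximize $c(t)$ given $n(t)=n$ and $k(t)=k$.

   *Upper bound.* We show $c(t)\le\Phi_{n(t),k(t)}(0)$ for every terminating $\lambda$-term $t$, by induction on its tree. Leaves cost $0$. For an application, the subjects of the first two premises have no delays. By the *i.h.* and Points 1 and 2 of Lemma 8.1,
   $$w:=c_1+c_2\le\Phi_{n_1,k_1}(0)+\Phi_{n_2,k_2}(0)\le\Phi_{n_1+n_2,k_1+k_2}(0).$$
   This settles rule $\mathsf{inert}$. For rule $\beta$, Lemma 8.2.1 applied to the first two premises bounds the delays of the third one by $w+\varepsilon$. By Lemmas 8.2.2 and 8.1.2,
   $$c(t)=\mu+w+c_3\le\Phi_{n_3+1,k_3}(w)\le\Phi_{n(t),k(t)}(0).$$

   *Optimality.* Since $f_j$ increases with $j$, the maximum defining $\Phi_{n,k}(0)$ is reached with $j_1+\dots+j_n=k$. Let $D_j:=\lambda x.x\cdots x$, with $j+1$ occurrences of $x$, and
   $$t:=D_{j_1}(D_{j_2}(\cdots(D_{j_n}y)\cdots)).$$
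   If $u\Downarrow^wy$ then $D_ju\Downarrow^{f_j(w)}y$, with one more $\beta$ rule and $j$ more $\mathsf{inert}$ rules. Hence $n(t)=n$, $k(t)=k$, and $c(t)=\Phi_{n,k}(0)$.

2. We have $f_j(w)+\mu+\varepsilon\le(j+2)(w+\mu+\varepsilon)$, with equality for $j=0$. So a chain sends $0$ to at most $(\mu+\varepsilon)\bigl(\prod_i(j_i+2)-1\bigr)$. The inequality of arithmetic and geometric means concludes.

3. Take $(\mu,\varepsilon)=(2,1)$ and the derivation of cost $c(t)$ given by Proposition 7.2. By Lemma 7.1, every step decreases by at least $1$ the sum of $\kappa$ and the number of $\mathsf{ES}$ rules. A derivation of a $\lambda$-term has no $\mathsf{ES}$ rule, so this sum starts at $c(t)$. Apply Points 1 and 2. ∎

For $(\mu,\varepsilon)=(1,0)$ we have $f_j(w)=1+(j+2)w$, so $\Phi_{n,k}(0)$ is the number $M(n,k)$ of the introduction. The parameter $k$ cannot be dropped for open terms, since $M(2,k)=k+3$.

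**Corollary 8.4 (The closed case).** *Let $t$ be a closed $\lambda$-term that evaluates to a value in $n$ weak $\beta_v$-steps. Every $\to_{\mathsf w}$-sequence from $t$ has at most $2^n-1$ multiplicative steps, at most $2(2^n-1)$ non-erasing steps, and at most $3(2^n-1)$ steps. For every $n$, a single sequence attains the three bounds.*

*Proof.* If $n=0$ then $t$ is an abstraction. Otherwise, apply Theorem 8.3 with $k=0$, taking $(\mu,\varepsilon)=(1,0)$ and $(1,1)$ for the first two bounds.

For optimality, let $t_0:=\mathsf I$ and $t_{n+1}:=\mathsf I\,t_n$, so that $t_n$ takes $n$ steps in CbV. Consider:

$$t_{n+1}\to_{\mathsf m}z[z{\leftarrow}t_n]\to_{\mathsf e}t_n[z{\leftarrow}t_n]\to_{\mathsf w}^*\mathsf I[z{\leftarrow}\mathsf I]\to_{\mathsf{gcv}}\mathsf I.$$

The middle part evaluates $t_n$ twice. By induction, $t_n$ reduces to $\mathsf I$ with $2^n-1$ steps of each of the three kinds. ∎

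## 9. Conclusions

Call-by-silly and call-by-value normalize the same terms, open or closed, under both weak and strong evaluation. Silly multi types characterize both notions of normalization. For weak evaluation, CbV gives the least number of multiplicative steps in the SSC, and the greatest number is exponentially larger, with an exactly known worst case.

The quantitative results have three limits. First, they concern weak reduction. No bound on all strong sequences can exist, since $(\lambda x.\mathsf I)(\lambda y.\Omega)$ normalizes and also diverges, but a bound for a suitable strong strategy may. Second, the bound counting erasing steps is shown to be optimal only for $k=0$. Third, Theorem 8.3 needs $\mu\ge\varepsilon$: the term $(\lambda x.xx)\mathsf I$ has $n=2$ and an evaluation with four exponential steps. We have not determined the worst case for exponential steps alone.
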